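\documentclass[a4paper,oneside,10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\let\epsilon=\varepsilon
\let\phi=\varphi
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Pre}{\operatorname{P}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}

\title{\textbf{The Ornstein-Weiss lemma and the variational principle for actions of locally compact groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle two problems of Hauser and Schneider on amenable unimodular locally compact groups. First, monotonicity in the Ornstein-Weiss lemma can be weakened to local boundedness, and it can be omitted altogether exactly when the group is discrete or compact. Second, the variational principle holds for all these groups. We prove it in relative form, for subadditive potentials and without countability assumptions, and we show that it fails for every other locally compact group. Consequences are an exact version of Bowen's formula and a restriction formula for non-uniform lattices.
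\end{abstract}

\section{Introduction}

The groups that act in the theory of aperiodic order need not contain a lattice, the field $\mathbb{Q}_p$ being the standard example. Their entropy theory therefore cannot be reduced to that of discrete groups. Hauser \cite{Hau} proved the Ornstein-Weiss lemma, on which the definition of entropy rests, for amenable groups with a uniform lattice and for physical spaces of cut and project schemes. He obtained Bowen's formula from a variational principle, assuming a countable uniform lattice.

Hauser and Schneider \cite{HS} then proved the Ornstein-Weiss lemma for monotone functions on all amenable unimodular groups, together with one half of the variational principle; see also \cite{Thesis}. They left open whether monotonicity can be avoided, as claimed by Gromov \cite{Gro}, and whether the other half of the variational principle holds. For entropy the latter is known for $\sigma$-compact abelian groups \cite[Theorem 3.2]{Hau2}, and the general case is also raised in \cite[Remark 3.4]{Hau2}. We answer both questions.

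Let $G$ be a locally compact group with right Haar measure $\mu$, and let $\cK(G)$ be the set of its compact subsets. As in \cite{HS}, a function $f\colon\cK(G)\to[0,\infty)$ is \emph{subadditive} if $f(\emptyset)=0$ and $f(A\cup B)\le f(A)+f(B)$ for all $A,B$, disjoint or not. It is \emph{right invariant} if always $f(Ag)=f(A)$. We call $f$ \emph{locally bounded} if it is bounded on the compact subsets of some neighbourhood of the neutral element $e$. Monotone functions are locally bounded.

\begin{theorem}\label{t:OW}
Let $G$ be amenable and unimodular.
\begin{itemize}
\item[(i)] If $f$ is subadditive, right invariant and locally bounded, then $f(A_i)/\mu(A_i)$ converges to the same finite limit along all Van Hove nets $(A_i)$.
\item[(ii)] If $G$ is neither discrete nor compact, then there is a subadditive and right invariant $f$ for which this ratio tends to $0$ along one Van Hove net and to $\infty$ along another.
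\end{itemize}
\end{theorem}

On a discrete group local boundedness is automatic, and in a compact group every Van Hove net is eventually equal to $G$. So these are exactly the groups for which monotonicity can simply be deleted. Part (i) comes from an inequality for functions that are neither monotone nor invariant (Theorem \ref{t:ineq}), which we also use for the second question.

Let $p\colon X\to Y$ be a factor map between actions $\phi$ and $\psi$ of an amenable unimodular group on compact Hausdorff spaces. Write $\cY:=p^{-1}(\mathcal{B}_Y)$, and $\cM_\phi$ for the set of invariant Radon probability measures. With the notation of Section \ref{s:pre}, the relative topological entropy and the relative entropy of $\nu\in\cM_\phi$ are
\[
\E(p):=\sup_\eta\lim_i\frac{\log\cov_p(\eta_{A_i})}{\mu(A_i)},\qquad
\E_\nu(p):=\sup_\alpha\limsup_i\frac{H_\nu(\alpha_{\omega\cap A_i}|\cY)}{\mu(A_i)}.
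\]
Here $\eta$ runs through the entourages and $\alpha$ through the finite Borel partitions of $X$, and $\omega\subseteq G$ is a Delone set. The first definition is that of \cite{Hau}, the second is the conditional form of that of \cite{HS}. If $Y$ is a point we write $\phi$ in place of $p$.

A \emph{potential} is a family $F=(F_A)_{A\in\cK(G)}$ of upper semicontinuous functions on $X$ such that $F_{Ag}(x)=F_A(gx)$, and such that $A\mapsto F_A(x)$ is subadditive and locally bounded uniformly in $x$. In Section \ref{s:basics} we define its mean $\nu(F)$, its relative pressure $\Pre(F|p)$, which maximises over the fibres, and $\Pre_\lambda(F|p)$, which averages over the fibres with respect to $\lambda\in\cM_\psi$. We have $\Pre(0|p)=\E(p)$.

\begin{theorem}\label{t:VP}
Let $G$ be amenable and unimodular. For every factor map $p$, every potential $F$ and every $\lambda\in\cM_\psi$,
\[
\Pre(F|p)=\sup_{\nu\in\cM_\phi}\big(\E_\nu(p)+\nu(F)\big),\qquad
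\Pre_\lambda(F|p)=\sup_{\nu\in\cM_\phi,\ p_*\nu=\lambda}\big(\E_\nu(p)+\nu(F)\big).
\]
\end{theorem}

The question in \cite{HS} is the case where $Y$ is a point and $F_A(x)=\int_Au(gx)\,dg$ with $u\in C(X)$, which we may take non-negative by adding a constant. For $\mathbb{Z}$ the relative principle goes back to \cite{LW} and the subadditive one to \cite{CFH}. For countable discrete groups see \cite{STZ,OP,DZ,Yan}, and also \cite{LY}, where $G$ is abelian or $F$ is strongly subadditive. L.~Bowen \cite{LB} proved a variational principle for the differently defined sofic entropy of locally compact groups.

The difficulty is that Shearer's inequality, which drives the discrete proof, is not available on a Delone set, because its translates sample the orbit at different times. We sample along a Poisson process $\Pi^t_B$ of intensity $t$ on $B$ instead. This restores Shearer's inequality and leads to the quantities
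\[
\E^*(p):=\sup_\eta\inf_B\frac{\log\cov_p(\eta_B)}{\mu(B)},\qquad
\E^*_\nu(p):=\sup_{\alpha,\ t>0}\ \inf_B\frac{\mathbb{E}\,H_\nu(\alpha_{\Pi^t_B}|\cY)}{\mu(B)},
\]
where $B$ runs through the compact sets of positive measure.

\begin{theorem}\label{t:inf}
If $G$ is amenable and unimodular, then $\E(p)=\E^*(p)$ and $\E_\nu(p)=\E^*_\nu(p)$.
\end{theorem}

This extends the infimum rule for discrete groups \cite{DFR}. By contrast, infima over finite sets, normalised by cardinality, vanish for non-discrete groups \cite{HS}. The starred quantities make sense for every $G$, so we can ask for the exact range of the variational principle.

\begin{theorem}\label{t:char}
For a locally compact group $G$ the following are equivalent.
\begin{itemize}
\item[(i)] $G$ is amenable and unimodular.
\item[(ii)] $\E^*(\phi)=\sup_{\nu\in\cM_\phi}\E^*_\nu(\phi)$ for every action $\phi$ with $\cM_\phi\neq\emptyset$.
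\item[(iii)] $\E^*(\phi)=0$ for every action $\phi$ whose only invariant measure is a point mass.
\end{itemize}
\end{theorem}

We finally return to the two applications in \cite{Hau}. The first is proved there for uniform lattices. Amenable groups can also have non-uniform ones \cite{BCGM}.

\begin{theorem}\label{t:lattice}
Let $\Lambda$ be a discrete subgroup of finite covolume $v$ in an amenable unimodular group, and let $\E^\Lambda(p)$ be the relative topological entropy of the restricted actions. Then $\E^\Lambda(p)=v\E(p)$.
\end{theorem}

The second is Bowen's formula \cite{Bow}, which we refine to an equality.

\begin{theorem}\label{t:Bowen}
Let $\phi\overset{p}{\to}\psi\overset{q}{\to}\rho$ be factor maps between actions of an amenable unimodular group. Then
\[
\E(q\circ p)=\sup_{\lambda\in\cM_\psi}\big(\Pre_\lambda(0|p)+\E_\lambda(q)\big).
\]
In particular $\max\{\E(p),\E(q)\}\le\E(q\circ p)\le\E(p)+\E(q)$. For every Van Hove sequence $(A_n)_{n\in\mathbb{N}}$, moreover, $\E(p)$ is the supremum of the entropies of the single fibres:
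\begin{equation}\label{e:fibre}
\E(p)=\sup_{y\in Y}\ \sup_\eta\ \limsup_{n\to\infty}\frac{\log\cov_{p^{-1}(y)}(\eta_{A_n})}{\mu(A_n)}.
\end{equation}
\end{theorem}

Formula (\ref{e:fibre}) fails for nets, even in $\mathbb{Z}$ (Example \ref{x:nets}). We claim no novelty for the two inequalities in Theorem \ref{t:Bowen}, nor for the Rohlin-Abramov formula that we prove on the way; compare \cite{Hau,Thesis,WZ}.

Section \ref{s:pre} fixes notation. Theorem \ref{t:OW} is proved in Section \ref{s:OW}. Section \ref{s:basics} introduces pressure and Poisson sampling, and Section \ref{s:VP} proves Theorems \ref{t:VP}--\ref{t:char}. Sections \ref{s:lattice} and \ref{s:Bowen} treat lattices and Bowen's formula.

\section{Preliminaries}\label{s:pre}

\subsection{Groups and Van Hove nets}

All groups are locally compact and Hausdorff, and $dg$ stands for $d\mu(g)$. Fix a compact symmetric neighbourhood $W$ of $e$ and put $V:=W^2$ and $w:=\mu(W)$. A set $S$ is \emph{$W$-discrete} if the sets $Ws$, $s\in S$, are pairwise disjoint. A maximal $W$-discrete subset $S$ of a set $A$ satisfies $A\subseteq VS$, and $|S|\le\mu(WA)/w$ if $A$ is compact. A set $\omega$ is \emph{Delone} if it is $U$-discrete for some neighbourhood $U$ of $e$ and $K\omega=G$ for some compact $K$. Maximal $W$-discrete subsets of $G$ are Delone.

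For subadditive $f$ let $\|f\|:=\sup\{f(C);\ C\subseteq Vg\text{ compact},\ g\in G\}$. A right invariant $f$ is locally bounded iff $\|f\|<\infty$. Writing $A=\bigcup_{s\in S}(A\cap Vs)$ gives
\begin{equation}\label{e:bound}
f(A)\le\|f\|\,\mu(WA)/w .
\end{equation}

Put $\partial_KA:=K\overline{A}\cap K\overline{A^c}$ and $I_KA:=\{g;\ Kg\subseteq A\}$. A net $(A_i)$ of compact sets of positive measure in a unimodular group is \emph{Van Hove} if $\mu(\partial_KA_i)/\mu(A_i)\to0$ for all compact $K$. Then for compact $K\ne\emptyset$ the net $(KA_i)$ is Van Hove too, and
\[
\mu(KA_i\,\triangle\,A_i)=o(\mu(A_i)),\qquad \mu(I_KA_i\,\triangle\,A_i)=o(\mu(A_i)).
\]
A group is \emph{amenable} if each of its actions has an invariant measure. A unimodular group is amenable iff it has a Van Hove net. For these facts see \cite[Section 2]{HS}. Except in Subsection \ref{s:other}, $G$ is amenable and unimodular, so that $\mu(B^{-1})=\mu(B)$, and $(A_i)$ is a Van Hove net.

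\subsection{Actions, entourages and partitions}

Actions are jointly continuous actions on non-empty compact Hausdorff spaces. Factor maps are continuous equivariant surjections. Measures on these spaces are Radon probability measures, with the weak* topology. For a measure $\sigma$ put $A*\sigma:=\mu(A)^{-1}\int_Ag\sigma\,dg$. Every cluster point of a net $(A_i*\sigma_i)$ is invariant.

An \emph{entourage} $\eta$ of $X$ is a neighbourhood of the diagonal in $X^2$, and $\eta[x]:=\{x';\ (x',x)\in\eta\}$. For compact $A$ the set $\eta_A:=\{(x,x');\ (gx,gx')\in\eta\text{ for all }g\in A\}$ is an entourage, which is open if $\eta$ is, and $(\eta_A)_B=\eta_{AB}$. A set $U$ is \emph{$\eta$-small} if $U^2\subseteq\eta$. The least number of open $\eta$-small sets covering $M\subseteq X$ is $\cov_M(\eta)$, and $\cov_p(\eta):=\max_y\cov_{p^{-1}(y)}(\eta)$.

Partitions are finite and Borel. We write $\alpha_g:=g^{-1}\alpha$ and $\alpha_S:=\bigvee_{g\in S}\alpha_g$ for finite $S$, and $H_\sigma(\alpha|\cC)$ for conditional Shannon entropy. If $\nu$ is invariant, then $\nu(uP\triangle P)\to0$ as $u\to e$ for every Borel set $P$, by density of $C(X)$ in $L^1(\nu)$. Hence
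\begin{equation}\label{e:cont}
H_\nu(\alpha_{ug}|\alpha_g)+H_\nu(\alpha_g|\alpha_{ug})=H_\nu(\alpha_u|\alpha)+H_\nu(\alpha|\alpha_u)\to0\quad\text{as }u\to e.
\end{equation}
So $H_\nu(\alpha_{\{g_1,\dots,g_n\}}|\cC)$ is continuous in $(g_1,\dots,g_n)$ for every $\sigma$-algebra $\cC$ of Borel sets.

Level sets of Urysohn functions show that between a compact set and an open superset there is an open set whose boundary is null for a given measure. Thus there are partitions into arbitrarily small sets with null boundaries, and the sets with null boundary are dense in the measure algebra.

\subsection{Poisson processes}

For compact $D\subseteq G$, the process $\Pi^t_D$ consists of a Poisson number, of mean $t\mu(D)$, of independent points distributed uniformly in $D$. Points are counted with multiplicity. Its restriction to a compact $C\subseteq D$ is distributed as $\Pi^t_C$, it misses $C$ with probability $e^{-t\mu(C)}$, and $\mathbb{E}\sum_{g\in\Pi^t_D}u(g)=t\int_Du$. We always use Radon product measures. Fubini's theorem then applies to bounded Borel functions on compact sets, and no countability assumption is needed.

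\section{The Ornstein-Weiss lemma}\label{s:OW}

\subsection{Random coverings}

The next theorem takes the place of the quasi-tilings of \cite{OW}. Coverings with Poisson distributed centres were used by Lindenstrauss \cite{Lin} for the pointwise ergodic theorem, and averages over families of quasi-tilings appear in \cite{PS}.

\begin{theorem}\label{t:ineq}
Given a Van Hove net and $\epsilon>0$, there are members $B_1,\dots,B_N$ of the net, weights $c_n\ge0$ with sum $1$, a compact set $K$ and a constant $C$ such that
\[
f(A)\le\sum_{n=1}^N\frac{c_n}{\mu(B_n)}\int_Af(B_ng)\,dg+\epsilon\mu(A)+C\mu(\partial_KA)
\]
for all compact $A$ and all subadditive $f$ with $\|f\|\le1$ for which the maps $g\mapsto f(B_ng)$ are Borel.
\end{theorem}

\begin{proof}
Choose $\delta\in(0,1)$ and then $N$ with
\[
\frac{\delta}{(1-\delta)(1-e^{-\delta})}\le1+\frac{\epsilon w}{4},\qquad e^{-\delta N}\le\frac{\epsilon w}{2}.
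\]
Choose $B_1,\dots,B_N$ successively from the net such that $\mu(WB_n)\le2\mu(B_n)$ and $\mu(B_n')\ge(1-\delta)\mu(B_n)$, where
\[
B_n':=I_{V\cup B_1\cup\dots\cup B_{n-1}}B_n\subseteq B_n .
\]
By (\ref{e:bound}) we have $f(B_ng)\le2\mu(B_n)/w$. Let $L$ be a compact symmetric set containing all $B_n^{-1}$ and $B_nB_n^{-1}$. Put $K:=WL$ and $R:=A\setminus I_LA$. Both $WR$ and $WA\setminus A$ lie in $\partial_KA$.

Let $\Pi_1,\dots,\Pi_N$ be independent Poisson processes, where $\Pi_n$ has intensity $\delta/\mu(B_n')$ on $D_n:=A\cap I_{B_n}A$. For $g\in I_LA$ we have $(B_n')^{-1}g\subseteq D_n$, and therefore
\begin{equation}\label{e:void}
\mathbb{P}(g\notin B_n'\Pi_n)=e^{-\delta}.
\end{equation}
Call the sets $B_ng$ with $g\in\Pi_n$ \emph{tiles}. They lie in $A$. We \emph{keep} such a tile if $g\notin B_m'\Pi_m$ for all $m>n$. A tile that is not kept lies in a tile of higher index, so every tile lies in a kept one.

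Fix a maximal $W$-discrete $S\subseteq A$ and let $S_0:=S\setminus\bigcup_nB_n'\Pi_n$. For $s\in S\setminus S_0$ the set $Vs$ lies in a tile. Thus $A$ is exactly the union of the kept tiles and the sets $A\cap Vs$ with $s\in S_0$. Subadditivity gives
\[
f(A)\le\sum_{\text{kept tiles}}f(B_ng)+|S_0|.
\]
We take expectations. By (\ref{e:void}),
\[
\mathbb{E}|S_0|\le e^{-\delta N}|S|+|S\cap R|\le\frac\epsilon2\mu(A)+\frac2w\mu(\partial_KA).
\]
Put $a_n:=\delta e^{-\delta(N-n)}/(1-\delta)$. By independence and (\ref{e:void}), the kept tiles of index $n$ contribute
\[
\frac{\delta}{\mu(B_n')}\int_{D_n}f(B_ng)\prod_{m>n}\mathbb{P}(g\notin B_m'\Pi_m)\,dg
\le\frac{a_n}{\mu(B_n)}\int_Af(B_ng)\,dg+\frac{2\delta\,\mu(R)}{(1-\delta)w}.
\]
Finally let $a:=\sum_na_n\le1+\epsilon w/4$ and $c_n:=a_n/a$. Since $\mu(B_n)^{-1}\int_Af(B_ng)\,dg\le2\mu(A)/w$, replacing the $a_n$ by the $c_n$ costs at most $\epsilon\mu(A)/2$.
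\end{proof}

\begin{proof}[Proof of Theorem \ref{t:OW}(i)]
We may assume $\|f\|\le1$. Let $(A_i)$ and $(B_j)$ be Van Hove nets. By (\ref{e:bound}), $b:=\liminf_jf(B_j)/\mu(B_j)$ is finite. The $B_j$ with $f(B_j)\le(b+\epsilon)\mu(B_j)$ form a subnet. Applying Theorem \ref{t:ineq} to it gives $\limsup_if(A_i)/\mu(A_i)\le b+2\epsilon$. As $\epsilon$ and both nets are arbitrary, the claim follows.
\end{proof}

\subsection{Functions that are not locally bounded}

\begin{proof}[Proof of Theorem \ref{t:OW}(ii)]
Define
\[
f(A):=\sup\{|A\cap Wg|;\ g\in G\text{ and }A\cap W^3g\text{ is finite}\}.
\]
This function is right invariant. It is subadditive, because any $g$ that is admissible for $A\cup B$ is admissible for $A$ and for $B$. To see that it is finite, let $T\subseteq WA$ be the set of admissible $g$ with $A\cap Wg\ne\emptyset$, and let $S$ be a maximal $W$-discrete subset of $T$. Then $S$ is finite, and each $Wg$ with $g\in T$ lies in some $W^3s$ with $s\in S$. So $f(A)\le|A\cap W^3S|<\infty$.

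Let $(B_i)$ be a Van Hove net. As $G$ is not discrete, $W$ is infinite and points have measure zero. If $Wb$ meets $Wg$, then $Wb\subseteq W^3g$. Hence $f$ vanishes on the Van Hove net $(WB_i)$.

For compact $K$ we have $\mu(K)\le\mu(KB_i)$. As $G$ is not compact, this forces $\mu(B_i)\to\infty$, and there are $g_i$ with $W^3g_i\cap B_i=\emptyset$. Take finite sets $C_i\subseteq Wg_i$ with $|C_i|\ge\mu(B_i)^2$ and put $A_i:=B_i\cup C_i$. This is a Van Hove net, since $\partial_KA_i\subseteq\partial_KB_i\cup KWg_i$. It satisfies $f(A_i)/\mu(A_i)\ge\mu(B_i)\to\infty$.
\end{proof}

\section{Basics of entropy theory}\label{s:basics}

\subsection{Potentials and relative pressure}

Let $F$ be a potential on $X$, so that $\|F\|:=\sup_x\|A\mapsto F_A(x)\|$ is finite. For $\nu\in\cM_\phi$, Theorem \ref{t:OW} provides the limits
\[
\nu(F):=\lim_i\frac{\int F_{A_i}\,d\nu}{\mu(A_i)},\qquad m(F):=\lim_i\frac{\max_XF_{A_i}}{\mu(A_i)}.
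\]

\begin{lemma}\label{l:pot}
If the measures $\sigma_i$ have finite support and $\nu_i:=A_i*\sigma_i\to\nu$, then $\limsup_i\mu(A_i)^{-1}\int F_{A_i}\,d\sigma_i\le\nu(F)$.
\end{lemma}

\begin{proof}
Assume $\|F\|\le1$. Apply Theorem \ref{t:ineq} to the functions $A\mapsto F_A(x)$, using a Van Hove net all of whose members $B$ satisfy $\int F_B\,d\nu\le(\nu(F)+\epsilon)\mu(B)$. Integration against $\sigma_i$ yields
\[
\frac{\int F_{A_i}\,d\sigma_i}{\mu(A_i)}\le\sum_n\frac{c_n}{\mu(B_n)}\int F_{B_n}\,d\nu_i+\epsilon+o(1).
\]
The $F_{B_n}$ are upper semicontinuous, so the upper limit is at most $\nu(F)+2\epsilon$.
\end{proof}

For an entourage $\eta$ of $X$ and $y\in Y$ put
\[
F^\eta_A(y):=\inf_{\cU}\ \log\sum_{U\in\cU}\sup_Ue^{F_A},
\]
where $\cU$ runs through the finite covers of $p^{-1}(y)$ by non-empty open $\eta_A$-small subsets of $X$. Then $F^\eta$ is a potential on $Y$. Indeed, subadditivity follows by intersecting covers and equivariance by translating them. Upper semicontinuity holds because an open cover of a fibre also covers all nearby fibres. Finally $\|F^\eta\|\le\|F\|+\log\cov_X(\eta_V)$. We define
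\[
\Pre(F|p):=\sup_\eta m(F^\eta),\qquad\Pre_\lambda(F|p):=\sup_\eta\lambda(F^\eta).
\]
For $F=0$ we have $F^\eta_A(y)=\log\cov_{p^{-1}(y)}(\eta_A)$, so $\Pre(0|p)=\E(p)$.

\subsection{Measure theoretic entropy via Poisson sampling}

For compact $A$ put
\[
H^t_\sigma(\alpha,A|\cC):=\mathbb{E}\,H_\sigma(\alpha_{\Pi^t_A}|\cC).
\]
This is increasing in $A$ and $t$, and at most $t\mu(A)\log|\alpha|$. The following is a form of Shearer's inequality. Its proof is a continuous analogue of Kieffer's random order argument \cite{Kie}.

\begin{lemma}\label{l:shearer}
Let $\sigma$ be invariant, or let $\sigma$ have finite support and $\cC$ be trivial. For compact $A$ and $B$,
\[
\mu(B)\,H^t_\sigma(\alpha,A|\cC)\le\int_{B^{-1}A}H^t_\sigma(\alpha,Bg|\cC)\,dg.
\]
\end{lemma}

\begin{proof}
The hypothesis makes all integrands below Borel. For compact $D$ we have
\[
H^s_\sigma(\alpha,D|\cC)=e^{-s\mu(D)}\sum_{n\ge0}\frac{s^n}{n!}J_n,\qquad J_n:=\int_{D^n}H_\sigma(\alpha_{\{g_1,\dots,g_n\}}|\cC)\,dg_1\cdots dg_n,
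\]
with $J_0=0$ and $J_n\le n\mu(D)^n\log|\alpha|$. The derivative in $s$ is the same series with $J_{n+1}-\mu(D)J_n$ in place of $J_n$. By the chain rule for entropy it follows that
\[
H^t_\sigma(\alpha,D|\cC)=\int_Dr_D(a)\,da,\qquad r_D(a):=\int_0^t\mathbb{E}\,H_\sigma(\alpha_a|\alpha_{\Pi^s_D}\vee\cC)\,ds.
\]
For $D\subseteq A$ we have $r_D\ge r_A$, since conditioning decreases entropy. Hence
\[
H^t_\sigma(\alpha,Bg|\cC)\ge H^t_\sigma(\alpha,A\cap Bg|\cC)\ge\int_{A\cap Bg}r_A(a)\,da.
\]
Integrate over $g\in B^{-1}A$. A point $a\in A$ lies in $Bg$ iff $g\in B^{-1}a$, and this set has measure $\mu(B)$.
\end{proof}

Let $\nu\in\cM_\phi$ and $h^t_\nu(\alpha):=\inf_BH^t_\nu(\alpha,B|\cY)/\mu(B)$, so that $\E^*_\nu(p)=\sup_{\alpha,t}h^t_\nu(\alpha)$. For $\sigma=\nu$ and $\cC=\cY$ the integrand in Lemma \ref{l:shearer} is constant. Thus for every compact $L\ne\emptyset$,
\begin{equation}\label{e:lim}
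\lim_i\frac{H^t_\nu(\alpha,LA_i|\cY)}{\mu(A_i)}=h^t_\nu(\alpha).
\end{equation}

\begin{proposition}\label{p:delone}
We have $\E_\nu(p)=\E^*_\nu(p)$ for every choice of the Delone set $\omega$ and the Van Hove net.
\end{proposition}

\begin{proof}
Let $\omega$ be $U_0$-discrete, with $U_0$ a compact neighbourhood of $e$, and let $K\omega=G$ with $K$ compact and symmetric. Fix $\alpha$ and $\epsilon>0$. Choose a compact neighbourhood $U$ of $e$ on which the quantity in (\ref{e:cont}) is less than $\epsilon$.

Let $\Pi=\Pi^t_{UA_i}$ and $s\in\omega\cap A_i$. If $\Pi$ meets $Us$, then $H_\nu(\alpha_s|\alpha_\Pi)<\epsilon$. Therefore
\[
H_\nu(\alpha_{\omega\cap A_i}|\cY)\le H^t_\nu(\alpha,UA_i|\cY)+\frac{\mu(U_0A_i)}{\mu(U_0)}\big(\epsilon+e^{-t\mu(U)}\log|\alpha|\big).
\]
Divide by $\mu(A_i)$, use (\ref{e:lim}), and let $t\to\infty$ and then $\epsilon\to0$. This shows $\E_\nu(p)\le\E^*_\nu(p)$.

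Conversely, take a finite $D$ with $K\subseteq UD$. Each $g\in I_KA_i$ has the form $uds$ with $u\in U$, $d\in D$ and $s\in\omega\cap A_i$, and then $H_\nu(\alpha_g|\alpha_{ds})<\epsilon$. Hence
\[
h^t_\nu(\alpha)\,\mu(I_KA_i)\le H^t_\nu(\alpha,I_KA_i|\cY)\le H_\nu\big((\alpha_D)_{\omega\cap A_i}\big|\cY\big)+\epsilon t\,\mu(I_KA_i).
\]
So $h^t_\nu(\alpha)\le\E_\nu(p)+\epsilon t$ for all $\epsilon>0$.
\end{proof}

\begin{lemma}\label{l:beta}
Given $\nu\in\cM_\phi$, $\alpha$, $t$, a compact set $D$ and $\epsilon>0$, there is a partition $\beta$ of $Y$ with $p_*\nu$-null boundaries such that
$H^t_\nu(\alpha,C|p^{-1}\beta)\le H^t_\nu(\alpha,C|\cY)+\epsilon$ for all compact $C\subseteq D$.
\end{lemma}

\begin{proof}
The partitions with null boundaries are directed by refinement and generate the measure algebra of $Y$. So the continuous functions $H_\nu(\alpha_{\{g_1,\dots,g_n\}}|p^{-1}\beta)$ decrease pointwise to the continuous function $H_\nu(\alpha_{\{g_1,\dots,g_n\}}|\cY)$. By Dini's theorem, which holds for nets, they converge uniformly on $D^n$ for each $n$. Samples with more than $n_0$ points contribute at most $\mathbb{E}\big(|\Pi^t_D|\,;\,|\Pi^t_D|>n_0\big)\log|\alpha|$, which is small for large $n_0$.
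\end{proof}

\section{The variational principle}\label{s:VP}

We follow the outline of Misiurewicz's proof \cite{Mis}, with Lemmas \ref{l:pot} and \ref{l:shearer} in place of the decomposition into blocks.

\subsection{Pressure as an upper bound}

For additive potentials and trivial $Y$, this half of the variational principle is \cite[Theorem 6.30]{HS}. We need a version that holds for each single compact set.

\begin{proposition}\label{p:upper}
Let $\nu\in\cM_\phi$ and $\lambda:=p_*\nu$. Given $\alpha$, $t$ and $\epsilon>0$, there is an entourage $\eta$ such that for all compact $A$,
\[
H^t_\nu(\alpha,A|\cY)+\int F_A\,d\nu\le\int F^\eta_A\,d\lambda+\epsilon\mu(A).
\]
\end{proposition}

\begin{proof}
Let $\alpha=\{P_1,\dots,P_k\}$. Choose compact $C_j\subseteq P_j$ such that the partition $\gamma:=\{\bigcup_jC_j,\ P_1\setminus C_1,\dots,P_k\setminus C_k\}$ has $H_\nu(\gamma)\le\epsilon/t$. Put $\eta:=X^2\setminus\bigcup_{j\ne l}C_j\times C_l$. If $\xi$ is a partition into $\eta_A$-small sets and $S\subseteq A$ is finite, then $\xi\vee\gamma_S$ refines $\alpha_S$. Hence
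\begin{equation}\label{e:xi}
H^t_\nu(\alpha,A|\cY)\le H_\nu(\xi|\cY)+\epsilon\mu(A).
\end{equation}

Let $u\in C(Y)$ satisfy $u>F^\eta_A$. Every $y\in Y$ has an open neighbourhood $O$ such that $p^{-1}(O)$ has a finite cover $\cU$ by open $\eta_A$-small sets with $\log\sum_{U\in\cU}\sup_Ue^{F_A}<u$ on $O$. Take a partition $\beta$ of $Y$ subordinate to these neighbourhoods. For $Q\in\beta$ make the corresponding cover disjoint and intersect it with $p^{-1}(Q)$. Together these pieces form a partition $\xi$ of $X$ into $\eta_A$-small sets.

For probability vectors $(q_j)$ one has $\sum_jq_j(a_j-\log q_j)\le\log\sum_je^{a_j}$. Applying this on each $p^{-1}(Q)$ gives
\[
H_\nu(\xi|\cY)+\int F_A\,d\nu\le H_\nu(\xi|p^{-1}\beta)+\int F_A\,d\nu\le\int u\,d\lambda.
\]
As $F^\eta_A$ is upper semicontinuous and $\lambda$ is Radon, the infimum of the right side over $u$ is $\int F^\eta_A\,d\lambda$. Now use (\ref{e:xi}).
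\end{proof}

\subsection{Construction of invariant measures}

\begin{proposition}\label{p:lower}
Let $\lambda_i$ be finitely supported measures on $Y$, let $\eta$ be an entourage of $X$ and let $\epsilon>0$. There is $\nu\in\cM_\phi$ such that $p_*\nu$ is a cluster point of $(A_i*\lambda_i)$ and
\[
\limsup_i\frac{\int F^\eta_{A_i}\,d\lambda_i}{\mu(A_i)}\le\E_\nu(p)+\nu(F)+\epsilon.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the measure.} Take an open symmetric entourage $\kappa$ with $\kappa\circ\kappa\subseteq\eta$. Fix $i$ and $y$ and write $A=A_i$. Successively let $x_k$ maximise $F_A$ on the compact set $p^{-1}(y)\setminus\bigcup_{l<k}\kappa_A[x_l]$, as long as this set is non-empty. A $\kappa_A$-small set contains at most one $x_k$, so the process stops. The open $\eta_A$-small sets $\kappa_A[x_k]\cap\{F_A<F_A(x_k)+\epsilon\mu(A)\}$ cover the fibre. Let $\sigma_{i,y}$ give $x_k$ a mass proportional to $e^{F_A(x_k)}$, and let $H(\sigma_{i,y})$ be its Shannon entropy. Then
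\[
F^\eta_A(y)-\epsilon\mu(A)\le\log\sum_ke^{F_A(x_k)}=H(\sigma_{i,y})+\int F_A\,d\sigma_{i,y}.
\]
Put $\sigma_i:=\sum_y\lambda_i(y)\sigma_{i,y}$, $\nu_i:=A_i*\sigma_i$ and $H_i:=\sum_y\lambda_i(y)H(\sigma_{i,y})$. Pass to a subnet along which the upper limit in the statement is a limit and $\nu_i$ converges to some $\nu\in\cM_\phi$. Note that $p_*\nu_i=A_i*\lambda_i$. By Lemma \ref{l:pot} it remains to show
\begin{equation}\label{e:goal}
\limsup_iH_i/\mu(A_i)\le\E_\nu(p).
\end{equation}

\emph{Step 2: sampling.} Let $\alpha$ be a partition into $\kappa_{W^3}$-small sets with $\nu$-null boundaries, and let $S\subseteq A_i$ be maximal $W$-discrete. For $g\in Ws$ we have $Vs\subseteq W^3g$. So if a finite set $T$ meets every $Ws$, $s\in S$, then the atoms of $\alpha_T$ are $\kappa_{A_i}$-small, and $H(\sigma_{i,y})=H_{\sigma_{i,y}}(\alpha_T)$. We obtain such a $T$ from $\Pi^t_{WA_i}$ by adding every $s\in S$ for which $Ws$ is missed. Hence
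\begin{equation}\label{e:sample}
H(\sigma_{i,y})\le H^t_{\sigma_{i,y}}(\alpha,WA_i)+\tau(t)\,\mu(WA_i),\qquad\tau(t):=\frac{e^{-tw}\log|\alpha|}{w}.
\end{equation}

\emph{Step 3: averaging.} Let $B$ be compact with $\mu(B)>0$, and let $\beta$ be a partition of $Y$ with $p_*\nu$-null boundaries. The measure $g\sigma_{i,y}$ lives on a single fibre, so
\[
H^t_{\sigma_{i,y}}(\alpha,Bg)=H^t_{g\sigma_{i,y}}(\alpha,B)=H^t_{g\sigma_{i,y}}(\alpha,B|p^{-1}\beta).
\]
Conditional entropy is concave in the measure. Lemma \ref{l:shearer} therefore gives
\begin{equation}\label{e:average}
\sum_y\lambda_i(y)H^t_{\sigma_{i,y}}(\alpha,WA_i)\le\frac{\mu(A_i)}{\mu(B)}H^t_{\nu_i}(\alpha,B|p^{-1}\beta)+\mu(B^{-1}WA_i\setminus A_i)\,t\log|\alpha|.
\end{equation}

\emph{Step 4: the limit.} We claim that $H^t_{\nu_i}(\alpha,B|p^{-1}\beta)\to H^t_\nu(\alpha,B|p^{-1}\beta)$. Dominated convergence is not available for nets, so we argue by uniform convergence. Large samples contribute uniformly little. Thus it suffices to show, for $P_0\in p^{-1}\beta$ and $P_1,\dots,P_n\in\alpha$, that the $\nu_i$-measure of $P_0\cap\bigcap_{k=1}^ng_k^{-1}P_k$ tends to its $\nu$-measure uniformly in $(g_1,\dots,g_n)\in B^n$.

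All $P_k$ have $\nu$-null boundary. Given $\delta>0$, there are thus continuous functions with $0\le u_k\le1_{P_k}\le v_k\le1$ and $\int(v_k-u_k)\,d\nu<\delta$. The products $u_0\prod_{k\ge1}u_k\circ g_k$ and $v_0\prod_{k\ge1}v_k\circ g_k$ enclose the indicator function in question. By invariance their $\nu$-integrals differ by at most $(n+1)\delta$. They range over a norm compact subset of $C(X)$, on which $\nu_i\to\nu$ uniformly. The claim follows.

Combining it with (\ref{e:sample}) and (\ref{e:average}), we get
\[
\limsup_i\frac{H_i}{\mu(A_i)}\le\frac{H^t_\nu(\alpha,B|p^{-1}\beta)}{\mu(B)}+\tau(t).
\]
By Lemma \ref{l:beta} the infimum of the right side over $\beta$ and $B$ is $h^t_\nu(\alpha)+\tau(t)$. As $\alpha$ does not depend on $t$, we have $\tau(t)\to0$ for $t\to\infty$. Proposition \ref{p:delone} now gives (\ref{e:goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:VP}]
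Propositions \ref{p:upper} and \ref{p:delone} and (\ref{e:lim}) show
\[
\E_\nu(p)+\nu(F)\le\Pre_{p_*\nu}(F|p)\le\Pre(F|p).
\]
For the converse in the first formula, apply Proposition \ref{p:lower} with $\lambda_i$ the point mass at a maximiser of $F^\eta_{A_i}$.

For the second formula fix $\eta$, an index $i$ and a neighbourhood $O$ of $\lambda$. The map $\lambda'\mapsto A_i*\lambda'$ is continuous and fixes $\lambda$. So it maps some neighbourhood of $\lambda$, given by finitely many continuous functions, into $O$. Partition $Y$ into sets on which these functions oscillate sufficiently little. Move the mass of each atom of positive measure to a point of that atom at which $F^\eta_{A_i}$ is at least its mean over the atom. This gives a finitely supported $\lambda_{i,O}$ with
\[
A_i*\lambda_{i,O}\in O,\qquad\int F^\eta_{A_i}\,d\lambda_{i,O}\ge\int F^\eta_{A_i}\,d\lambda.
\]
Apply Proposition \ref{p:lower} to the net indexed by the pairs $(i,O)$. It yields $\nu$ with $p_*\nu=\lambda$ and $\lambda(F^\eta)\le\E_\nu(p)+\nu(F)+\epsilon$.
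\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inf}]
The second identity is Proposition \ref{p:delone}, and $\E^*(p)\le\E(p)$ is clear. Proposition \ref{p:upper} with $F=0$ gives $h^t_\nu(\alpha)\le\inf_A\log\cov_p(\eta_A)/\mu(A)+\epsilon$. So $\E_\nu(p)\le\E^*(p)$ for all $\nu$, and Theorem \ref{t:VP} gives $\E(p)\le\E^*(p)$.
\end{proof}

\subsection{Failure for all other groups}\label{s:other}

In this subsection $G$ is any locally compact group, and $\mu$ is only right invariant. Let $X_0$ be the space of positive Radon measures $x\le\mu$ on $G$. It is compact in the vague topology. The estimate $|x(u)-x(u')|\le\|u-u'\|_{L^1(\mu)}$ shows that $x\mapsto x(C)$ is continuous for compact $C$, and that $(gx)(C):=x(Cg)$ defines a jointly continuous action. Consider the entourage
\[
\eta:=\{(x,x');\ |x(W)-x'(W)|<w\}.
\]
If $S\subseteq A$ is $W$-discrete, then no two of the $2^{|S|}$ measures $\mu|_{WS'}$, $S'\subseteq S$, lie in a common $\eta_A$-small set. A maximal $W$-discrete subset of $A$ has at least $\mu(A)/\mu(V)$ elements. So $\E^*$ is positive for $X_0$. The subsystem constructed next is modelled on the Carleson packing condition for dyadic intervals.

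\begin{proposition}\label{p:nonuni}
If $G$ is not unimodular, then there is a closed invariant $X\subseteq X_0$ with $\E^*=\infty$ whose only invariant measure is the point mass at $0$.
\end{proposition}

\begin{proof}
We have $\mu(aC)=\Delta(a)\mu(C)$ for an unbounded homomorphism $\Delta$. Put $K_1:=W$. For $n\ge2$ put $L_n:=K_1\cup\dots\cup K_{n-1}$ and choose $K_n=a_nW$ with $\mu(K_n)\ge4^n\mu(VL_nW)$. The set
\[
X:=\Big\{x\in X_0;\ \sum_{n\ge1}\frac{x(K_ng)}{\mu(K_n)}\le2\text{ for all }g\in G\Big\}
\]
is closed and invariant. If $\nu$ is an invariant measure on $X$, then $\int x\,d\nu(x)$ is a right invariant measure on $G$, hence equal to $c\mu$ for some $c\ge0$. Every term of the above series then has mean $c$. So $c=0$, and $\nu$ is the point mass at $0$.

Let $A$ be compact, let $T\subseteq A$ be maximal $W$-discrete, and put $Z:=WT$. For $n\ge2$ call $s\in T$ \emph{$n$-bad} if there is $g\in G$ with
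\[
Ws\cap L_ng\ne\emptyset\qquad\text{and}\qquad\mu(Z\cap K_ng)>2^{-n}\mu(K_n).
\]
In this case $K_ng\subseteq M_nz$ for every $z\in Ws$, where $M_n:=K_nL_n^{-1}V$. Right invariance gives $\mu(M_n^{-1})=\mu(VL_nW)\le4^{-n}\mu(K_n)$. If $b_n$ is the number of $n$-bad points, Fubini's theorem thus shows
\[
b_nw\,2^{-n}\mu(K_n)\le\int_G\mu(Z\cap M_nz)\,dz=\mu(Z)\mu(M_n^{-1})\le|T|w\,4^{-n}\mu(K_n).
\]
So $b_n\le2^{-n}|T|$, and the set $S$ of points of $T$ that are not bad for any $n$ has $|S|\ge|T|/2$.

We claim that $x:=\mu|_{WS'}$ lies in $X$ for every $S'\subseteq S$. Given $g$, let $m$ be the least index for which $K_mg$ meets $WS$; if there is none, the series vanishes. The terms with $n<m$ are zero and the $m$-th is at most $1$. For $n>m$ the set $L_ng$ meets some $Ws$ with $s\in S$, so the $n$-th term is at most $2^{-n}$. This proves the claim, and hence
\[
\log\cov_X(\eta_A)\ge\frac{\log2}{2\mu(V)}\,\mu(A)\qquad\text{for all compact }A.
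\]
Replacing $\eta$ by $\eta_{\{a\}}$ multiplies this bound by $\Delta(a)$. Thus $\E^*=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:char}]
Theorems \ref{t:VP} and \ref{t:inf} show that (i) implies (ii), and (ii) implies (iii) because a point mass has entropy zero. If $G$ is not unimodular, then (iii) fails by Proposition \ref{p:nonuni}. If $G$ is not amenable, it acts on some space $X_1$ without invariant measures. Then (iii) fails for the disjoint union of $X_0\times X_1$ and a fixed point.
\end{proof}

\section{Relative topological entropy via lattices}\label{s:lattice}

\begin{proof}[Proof of Theorem \ref{t:lattice}]
As a closed subgroup, $\Lambda$ is amenable. Let $\Gamma=\Lambda g$ be a random coset, distributed according to the invariant probability measure on $\Lambda\backslash G$. By Weil's formula, $\mathbb{E}|\Gamma\cap A|=\mu(A)/v$ for compact $A$. The function $f_\eta(A):=\log\cov_p(\eta_A)$ is monotone, subadditive and right invariant.

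Let $c_\eta$ be the infimum of $f_\eta(T)/|T|$ over the non-empty finite $T\subseteq\Lambda$. Then $f_\eta(A)\ge f_\eta(\Gamma\cap A)\ge c_\eta|\Gamma\cap A|$, and so $f_\eta(A)\ge c_\eta\mu(A)/v$. Theorem \ref{t:inf} for $\Lambda$ gives $v\E(p)\ge\E^\Lambda(p)$.

For the converse assume $\E^\Lambda(p)<\infty$ and fix $\eta$ and $\epsilon>0$. Choose a compact symmetric $K$ that $\Gamma$ misses with probability less than $\epsilon$. By invariance the same holds for every $Ks$. Put $\kappa:=\eta_{VK}$ and let $S\subseteq A$ be maximal $W$-discrete. If $s\in S$ and $\Gamma$ meets $Ks$, then $Vs\subseteq VK(\Gamma\cap KA)$. Hence
\[
f_\eta(A)\le f_\kappa(\Gamma\cap KA)+f_\eta(V)\,|\{s\in S;\ \Gamma\cap Ks=\emptyset\}|.
\]
Theorem \ref{t:ineq} for $\Lambda$ provides a finite $D\subseteq\Lambda$ and a constant $C$ with
\[
f_\kappa(T)\le(\E^\Lambda(p)+\epsilon)|T|+C\,|DT\cap D(\Lambda\setminus T)|
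\]
for all finite $T\subseteq\Lambda$. For $T=(\Gamma\cap KA)g^{-1}$ the last cardinality is at most $|\Gamma\cap\partial_D(KA)|$. Taking expectations, we obtain
\[
f_\eta(A)\le\frac{\E^\Lambda(p)+\epsilon}{v}\mu(KA)+\frac Cv\mu(\partial_D(KA))+\frac{\epsilon f_\eta(V)}{w}\mu(WA).
\]
Divide by $\mu(A)$, let $A$ run through a Van Hove net, and let $\epsilon\to0$. This gives $v\E(p)\le\E^\Lambda(p)$.
\end{proof}

\section{Bowen's formula}\label{s:Bowen}

Let $p\colon X\to Y$ and $q\colon Y\to Z$ be factor maps, and put $\cZ:=(q\circ p)^{-1}(\mathcal{B}_Z)\subseteq\cY$. We identify a partition of $Y$ with its preimage in $X$.

\begin{proposition}[Rohlin-Abramov formula]\label{p:RA}
For every $\nu\in\cM_\phi$ we have $\E_\nu(q\circ p)=\E_\nu(p)+\E_{p_*\nu}(q)$.
\end{proposition}

\begin{proof}
For partitions $\alpha$ of $X$ and $\beta$ of $Y$ and finite $S$ we have
\[
H_\nu((\alpha\vee\beta)_S|\cZ)\ge H_\nu(\alpha_S|\cY)+H_\nu(\beta_S|\cZ).
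\]
By (\ref{e:lim}), monotonicity in $t$ and Proposition \ref{p:delone}, this gives ``$\ge$''.

Conversely fix $\alpha$, $t$, $\epsilon>0$ and a compact $B$ of positive measure. Let $\omega$ be Delone with $K\omega=G$ and $K$ compact. By Lemma \ref{l:beta} there is $\beta$ with
\[
H^t_\nu(\alpha,Bk|\beta)\le H^t_\nu(\alpha,B|\cY)+\epsilon\mu(B)=:c\,\mu(B)\qquad\text{for all }k\in K.
\]
Put $T_i:=\omega\cap K^{-1}B^{-1}A_i$. Each $g\in B^{-1}A_i$ has the form $ks$ with $k\in K$ and $s\in T_i$, so
\[
H^t_\nu(\alpha,Bg|\beta_{T_i})\le H^t_\nu(\alpha,Bks|\beta_s)=H^t_\nu(\alpha,Bk|\beta)\le c\,\mu(B).
\]
By Lemma \ref{l:shearer},
\[
H^t_\nu(\alpha,A_i|\cZ)\le H_\nu(\beta_{T_i}|\cZ)+H^t_\nu(\alpha,A_i|\beta_{T_i})\le H_\nu(\beta_{T_i}|\cZ)+c\,\mu(B^{-1}A_i).
\]
As $(K^{-1}B^{-1}A_i)$ is a Van Hove net, we get $\lim_iH^t_\nu(\alpha,A_i|\cZ)/\mu(A_i)\le\E_{p_*\nu}(q)+c$. The infimum of $c$ over $B$ and $\epsilon$ is $h^t_\nu(\alpha)\le\E_\nu(p)$.
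\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Bowen}]
By Theorem \ref{t:VP} and Proposition \ref{p:RA},
\[
\E(q\circ p)=\sup_{\lambda\in\cM_\psi}\ \sup_{p_*\nu=\lambda}\big(\E_\nu(p)+\E_\lambda(q)\big)=\sup_{\lambda\in\cM_\psi}\big(\Pre_\lambda(0|p)+\E_\lambda(q)\big).
\]
Theorem \ref{t:VP} also gives $\E(p)=\sup_\lambda\Pre_\lambda(0|p)$ and $\E(q)=\sup_\lambda\E_\lambda(q)$, and the two inequalities follow.

In (\ref{e:fibre}) the inequality ``$\ge$'' is clear. For fixed $\eta$ the functions $u_n(y):=\log\cov_{p^{-1}(y)}(\eta_{A_n})/\mu(A_n)$ are uniformly bounded by (\ref{e:bound}). Fatou's lemma gives $\lim_n\int u_n\,d\lambda\le\sup_y\limsup_nu_n(y)$. Taking the supremum over $\eta$ and $\lambda$ finishes the proof.
\end{proof}

\begin{example}\label{x:nets}
Let $G=\mathbb{Z}$ and let $Y$ be the square-free subshift. It consists of all $y\in\{0,1\}^{\mathbb{Z}}$ whose support misses a residue class modulo $r^2$ for every prime $r$. Let $X:=\{x\in\{-1,0,1\}^{\mathbb{Z}};\ |x|\in Y\}$ and $p(x):=|x|$. The square-free integers have density $6/\pi^2$, so $\E(p)\ge(6/\pi^2)\log2$.

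For finite $Q\subseteq Y$ and $n\in\mathbb{N}$, the Chinese remainder theorem gives an integer $m$ such that all $y\in Q$ vanish on $[m-2n,m+2n]$. The intervals $A_{Q,n}:=[m-n,m+n]$ form a Van Hove net. For all $y$ and $\eta$ we eventually have $\cov_{p^{-1}(y)}(\eta_{A_{Q,n}})=1$. So along this net the right side of (\ref{e:fibre}) is $0$.
\end{example}

\end{document}
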